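\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\vu}{\mathbf u}
\newcommand{\vh}{\mathbf h}
\newcommand{\vz}{\mathbf z}
\newcommand{\vw}{\mathbf w}
\newcommand{\vv}{\mathbf v}
\newcommand{\vt}{\mathbf t}
\newcommand{\ve}{\mathbf e}
\newcommand{\vd}{\mathbf d}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Loss of stability of current-vortex sheets]{Finite-time loss of stability of current-vortex sheets in the incompressible MHD equations}
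\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every planar current-vortex sheet of three-dimensional ideal incompressible MHD which satisfies the Syrovatskii stability condition becomes Kelvin--Helmholtz unstable in finite time under suitable smooth perturbations, arbitrarily small in any given Sobolev norm. The perturbations are constant in one horizontal direction and compactly supported in the other. Thus the stabilizing effect of the magnetic field is only local in time, however large the margin of linear stability.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Presentation of the problem}

Let $\Omega=\R^2\times(-1,1)$ be divided by a moving graph $\Gamma_t=\{x_3=f(t,x_1,x_2)\}$ into an upper part $\Omega_t^+$ and a lower part $\Omega^-_t$. A current-vortex sheet consists of a velocity $\vu^\pm$, a magnetic field $\vh^\pm$ and a total pressure $p^\pm$ which solve
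\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\vu+\vu\cdot\nabla\vu-\vh\cdot\nabla\vh+\nabla p=0,\\
&\p_t\vh+\vu\cdot\nabla\vh-\vh\cdot\nabla\vu=0,\qquad \dv\vu=\dv\vh=0
\end{aligned}\right.
\end{equation}
in $\Omega_t^\pm$, with the boundary conditions
\begin{equation}\label{bc}
\begin{gathered}
[p]=0,\quad \vu^\pm\cdot\mathbf N=\p_tf,\quad \vh^\pm\cdot\mathbf N=0\quad\text{on }\Gamma_t,\\
u_3^\pm=h_3^\pm=0\quad\text{on }x_3=\pm1.
\end{gathered}
\end{equation}
Here $\mathbf N=(-\p_1f,-\p_2f,1)$ and $[g]=g^+-g^-$. A \emph{planar} sheet is a solution with $f=0$ and constant horizontal fields $\bar\vu^\pm,\bar\vh^\pm$.

The Syrovatskii stability condition is
\begin{equation}\label{syr}
|[\vu]\times\vh^+|^2+|[\vu]\times\vh^-|^2<2|\vh^+\times\vh^-|^2\quad\text{on }\Gamma_t .
\end{equation}
We call a point of $\Gamma_t$ \emph{Kelvin--Helmholtz unstable} if some tangent vector $\xi$ at that point satisfies
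\begin{equation}\label{KH}
([\vu]\cdot\xi)^2>2\big((\vh^+\cdot\xi)^2+(\vh^-\cdot\xi)^2\big).
\end{equation}
Condition \eqref{syr} excludes \eqref{KH}. Under \eqref{KH}, the linearized problem with frozen coefficients has modes of wave vector $\lambda\xi$ growing like $e^{c\lambda t}$, as for a vortex sheet without magnetic field.

Our question is whether a sheet that starts close to a stable planar sheet must remain stable.

\subsection{Backgrounds}

The linear stability criterion is due to Syrovatskii \cite{Sy} and Axford \cite{Ax}. A priori estimates were obtained in \cite{Tr,MTT} for the linearized problem, and in \cite{CMST} for the nonlinear problem under a stronger condition. Sun, Wang and Zhang \cite{SWZ} proved that \eqref{mhd}--\eqref{bc} is locally well-posed in Sobolev spaces under \eqref{syr}. Liu and Xin \cite{LX} extended this to interfaces which are not graphs. These results hold on a time interval short enough for \eqref{syr} to persist by continuity.

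Much less is known for large times. Without an interface, Bardos, Sulem and Sulem \cite{BSS} proved that a uniform field is globally stable for perturbations small in weighted norms. Cai and Lei \cite{CL} proved global stability, also in weighted norms, of the two-dimensional sheet with $\bar\vu^\pm=0$ and $\bar\vh^+=\bar\vh^-$. See \cite{Cai} for the plasma-vacuum problem. Weakly nonlinear surface waves on stable sheets were studied in \cite{AH,PC}. For sheets at the threshold of instability, Hunter and Thoo \cite{HT} derived an amplitude equation in which a stable solution can evolve into an unstable regime; see also \cite{MST}. For the Muskat problem, such a transition was proved for large data in \cite{CCFGL}. We know of no earlier theorem, positive or negative, on the persistence of \eqref{syr} for all time near a fixed stable sheet in three dimensions.

In solar physics it has long been argued that Alfv\'en waves concentrated in thin layers can trigger the Kelvin--Helmholtz instability \cite{HP,AV}. Our construction is a rigorous mechanism of this general type.

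\subsection{Main result}

\begin{theorem}\label{main}
Let $(\bar\vu^\pm,\bar\vh^\pm)$ be any planar sheet satisfying \eqref{syr}. There is $c_*>0$ with the following property. For every integer $N\ge3$ and every $\varepsilon>0$ there exist a horizontal unit vector $\ve$, a time $T_1>0$, and a solution of \eqref{mhd}--\eqref{bc} on $[0,T_1]$, of class $C^\infty$ on each side of $\Gamma_t$ and depending only on $(t,\ve\cdot x,x_3)$, such that:
\begin{enumerate}
\item[1.] The initial perturbation is compactly supported in $\ve\cdot x$, and, with norms taken in the variables $(\ve\cdot x,x_3)$,
\[
\|f(0)\|_{H^N}+\sum_\pm\big\|(\vu^\pm(0)-\bar\vu^\pm,\ \vh^\pm(0)-\bar\vh^\pm)\big\|_{H^N(\Omega_0^\pm)}\le\varepsilon .
\]
\item[2.] $|f|+|\nabla f|\le\varepsilon$ for $0\le t\le T_1$.
\item[3.] Some point of $\Gamma_{T_1}$ is Kelvin--Helmholtz unstable, and at this point $\max_\pm|\vh^\pm-\bar\vh^\pm|\ge c_*$.
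\end{enumerate}
\end{theorem}

For small $\varepsilon$ the initial sheet satisfies \eqref{syr} with almost the same margin as the planar one. It nevertheless leaves the stable region in finite time. So no planar sheet is globally stable in $H^N$, for any $N$. This includes static current sheets with perpendicular fields.

\begin{remark}
We do not prove that a singularity forms. Our solution is protected by its symmetry, and stays smooth while the three-dimensional problem becomes unstable. The support of the perturbation grows as $\varepsilon\to0$. The data are therefore not small in weighted norms like those of \cite{CL}, and the theorem makes no claim on a torus of fixed size.
\end{remark}

The proof has three ingredients.

The first is a choice of direction. We find $\ve$ such that one family of Alfv\'en waves has almost the same speed on both sides of the sheet, the mismatch being a small parameter $\eta$. We also show that it is enough to weaken $\vh^+\cdot\ve$ at one point of the sheet. The problem in the plane of $\ve$ and $x_3$ stays hyperbolic while this happens.

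The second is a mechanism of amplification. The planar problem has a small solitary wave, whose pressure is steady in its own frame. A weak Alfv\'en wave of the other family, confined to a layer of thickness $\ell$ above the sheet, can move the field lines of this layer through the solitary wave at will. We use it to hold one point of the interface where the pressure gradient compresses the field line. After a time of order $1/\eta$ the field there is as weak as we wish. The controlling wave has amplitude $O(\eta)$ and length $O(1/\eta)$, so it is small in $H^N$ when $\eta\ll\ell^{2N}$.

The third is a stability estimate on times of order $1/\eta$, uniform in $\ell$, around a solution of large amplitude. We write the free boundary problem as a quasilinear wave system on a fixed strip with a constant linear constraint. We then use the fact that the fast waves leave the region where the coefficients vary.

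Several tools are borrowed. The description of field lines as vibrating strings is classical \cite{Ne}, as are flux coordinates. The weight in Section~\ref{sec:est} is a version of Alinhac's ghost weight \cite{Al}, used for current-vortex sheets in \cite{CL}. The solitary wave is obtained by the long-wave argument of \cite{Be,FP}.

Section 2 selects the direction and Section 3 reformulates the system. Section 4 contains the uniform estimates. Sections 5 and 6 construct the solitary wave and the approximate solution. The theorem is proved in Section 7.

\section{The stability condition and the choice of direction}

We use the Els\"asser fields $\vz=\vu+\vh$ and $\vw=\vu-\vh$. The problem is invariant under a change of sign of $\vh^+$ alone, under a change of sign of $\vh^-$ alone, and under the reflection in $x_3$, which exchanges the two sides.

\begin{lemma}\label{lem:dir}
After applying these symmetries, we may assume that $\vd=\bar\vw^+-\bar\vw^-$ is nonzero, and that there is a horizontal unit vector $\ve_0$ with
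\[
\vd\cdot\ve_0=0,\qquad \bar\vh^\pm\cdot\ve_0>0,\qquad \vd\cdot(\bar\vz^+-\bar\vw^-)\ge0 .
\]
\end{lemma}

\begin{proof}
By \eqref{syr}, the vectors $\bar\vh^\pm$ are independent and $[\bar\vu]=\lambda^+\bar\vh^+-\lambda^-\bar\vh^-$ with $(\lambda^+)^2+(\lambda^-)^2<2$. We arrange that $|\lambda^-|\le|\lambda^+|$, so that $|\lambda^-|<1$. We then choose the signs of the fields so that $\lambda^+\le0$ and $\bar\vh^-\cdot[\bar\vu]\ge0$. Now
\[
\vd=[\bar\vu]-\bar\vh^++\bar\vh^-=-(1-\lambda^+)\bar\vh^++(1-\lambda^-)\bar\vh^-,\qquad 1-\lambda^\pm>0 .
\]
Hence $\vd\ne0$, and for $\ve_0\perp\vd$ the numbers $\bar\vh^\pm\cdot\ve_0$ are nonzero and have the same sign. We orient $\ve_0$ to make them positive.

If $\lambda^+=0$, then $[\bar\vu]=0$. Otherwise
\[
-\bar\vh^+\cdot[\bar\vu]=|\lambda^+|^{-1}\big(|[\bar\vu]|^2+\lambda^-\bar\vh^-\cdot[\bar\vu]\big)\ge-\bar\vh^-\cdot[\bar\vu].
\]
In both cases $\vd\cdot[\bar\vu]\ge0$. Since
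\[
\vd\cdot(\bar\vz^+-\bar\vw^-)+(-\vd)\cdot(\bar\vz^--\bar\vw^+)=2\vd\cdot[\bar\vu],
\]
one of the two terms on the left is nonnegative. Exchanging the sides exchanges these terms.
\end{proof}

Put $\ve_0^\perp=\vd/|\vd|$. The next lemma describes the state we shall approach.

\begin{lemma}\label{lem:target}
For every $\varepsilon'>0$, the planar sheet obtained by replacing $\bar\vz^+$ with
\[
\bar\vz^+-2(\bar\vh^+\cdot\ve_0)\ve_0+\varepsilon'\ve_0^\perp,
\]
and keeping $\bar\vz^-$ and $\bar\vw^\pm$, is Kelvin--Helmholtz unstable.
\end{lemma}

\begin{proof}
Condition \eqref{KH} says that $P(c)=\sum_\pm(c-\vz^\pm\cdot\xi)(c-\vw^\pm\cdot\xi)$ is positive for all real $c$. Subtract $\bar\vw^-$ from all four fields. Then $\vw^-=0$, $\vz^-=2\bar\vh^-$, $\vw^+=d_1\ve_0^\perp$ and $\vz^+=d_2\ve_0^\perp$, with $d_1,d_2>0$ by Lemma~\ref{lem:dir}. Choose $\xi=s\ve_0+\ve_0^\perp$ so that $\vz^-\cdot\xi=-(d_1+d_2)$. Then $P(c)=2c^2+d_1d_2>0$.
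\end{proof}

\section{Reformulation of the problem}

From now on $x$ denotes the scalar coordinate along $\ve$, and $y=x_3$. For solutions depending only on $(t,x,y)$, the components of the fields in the $(x,y)$ plane solve the two-dimensional problem. The transverse components $z_\perp$ and $w_\perp$ are transported by $\vw$ and $\vz$ respectively. Until Section 7 we consider only the planar components.

For a small $\eta>0$ we set $\tau=\eta t$, $\vw=\eta\vv$ and $p=\eta q$. Then \eqref{mhd} becomes
\begin{equation}\label{els}
\p_\tau\vz+\vv\cdot\nabla_{x,y}\vz=-\nabla_{x,y}q=\eta\p_\tau\vv+\vz\cdot\nabla_{x,y}\vv,\qquad \dv\vz=\dv\vv=0 .
\end{equation}

\subsection{Flux coordinates}

We label the field lines by $b\in[-1,1]$, the sheet being $b=0$. Let $\Sigma=\R\times(-1,1)$ and $\Sigma^\pm=\Sigma\cap\{\pm b>0\}$. Write
\[
\nabla=(\p_b,\p_x),\qquad \p=(\p_\tau,\p_x).
\]
We call $\p$ the tangential derivatives. Derivatives in $b$ are taken separately on the two sides, unless distributions on $\Sigma$ are specified.

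Fix a function $\alpha_0(b)>0$, smooth on each side. Let $\Phi(\tau,x,b)$ be continuous and smooth on each side, and put
\[
U=(a,Y)=\nabla\Phi,\qquad \rho=a_x=Y_b .
\]
Assume $\rho>0$ and $Y=\pm1$ at $b=\pm1$. Define
\[
\vt=(1,Y_x),\quad \sigma=\frac{\alpha_0}\rho,\quad \beta=-\frac{a_\tau}{\rho},\quad
J=\begin{pmatrix}-1/\rho&0\\-Y_x/\rho&1\end{pmatrix},\quad G=\rho J^TJ .
\]
At the physical point $(x,Y(\tau,x,b))$ we set
\begin{equation}\label{fields}
\vv=JU_\tau=(\beta,Y_\tau+\beta Y_x),\qquad \vz=\eta\vv+\sigma\vt .
\end{equation}
Thus $2\vh=\sigma\vt$, and the interface is $f=Y(\tau,x,0)$. Finally let
\[
D_s=\p_\tau+\beta\p_x,\qquad D_f=\eta D_s+\sigma\p_x,\qquad \cN(U)=\rho J^TD_f\vv .
\]
We write $F\equiv F'$ if $F-F'=(q_x,-q_b)$ for some $q\in H^1_{\rm loc}(\Sigma)$. For $L^2$ fields this means that $F-F'$ is orthogonal to the closed subspace
\[
\cG=\{\nabla\varphi:\varphi\in H^1_0(\Sigma)\}\subset L^2(\Sigma)^2 .
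\]

\begin{lemma}\label{lem:reform}
If $\cN(U)=(q_x,-q_b)$ with $q$ continuous, then \eqref{fields} and $q$ solve \eqref{els} and the boundary conditions \eqref{bc}. Moreover $D_sa=0$.
\end{lemma}

\begin{proof}
A field $(g_1,g_1Y_x+g_2)$ has divergence $\rho^{-1}(\p_x(\rho g_1)+\p_bg_2)$. This vanishes for $\sigma\vt$ and for $\vv$. The kinematic conditions follow from \eqref{fields}, and $D_sa=0$ from the definition of $\beta$.

In the coordinates $(\tau,x,b)$ we have $\p_\tau+\vv\cdot\nabla_{x,y}=D_s$ and $\eta\p_\tau+\vz\cdot\nabla_{x,y}=D_f$. Since $\rho_\tau+(\rho\beta)_x=0$, the fields $D_s$ and $\sigma\p_x$ commute. Applying the commutator to $(x,Y)$ gives $D_s(\sigma\vt)=\sigma\vv_x$, hence $D_s\vz=D_f\vv$. It remains to note that $-\rho J^T\nabla_{x,y}q=(q_x,-q_b)$.
\end{proof}

\subsection{Structure of the equation}

Let
\[
\Box=\eta\p_\tau^2+(\sigma+2\eta\beta)\p_\tau\p_x+\beta(\sigma+\eta\beta)\p_x^2 .
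\]
Then $D_fD_s=\Box+(D_f\beta)\p_x$. Applying this to $a$ and $Y$ gives $J\Box U=D_f\vv$, that is,
\begin{equation}\label{wave}
\cN(U)=G\,\Box U .
\end{equation}
The second component is simply
\begin{equation}\label{second}
\cN_2(U)=\eta\rho D_sv_2+\alpha_0\p_xv_2 .
\end{equation}

The equation is also variational. Parametrize a field line as $X(\tau,a)$. Then $X_\tau=\vv$, $X_a=\vt/\rho$, $da=\rho\,dx$, and a variation $\delta U$ corresponds to $\delta X=J\delta U$. Varying the action $\frac12\iint(\eta|X_\tau|^2+\alpha_0X_\tau\cdot X_a)\,da\,d\tau$ gives
\begin{equation}\label{var}
\cN(U)=\p_\tau L_{U_\tau}+\p_xL_{U_x},\qquad L=\frac\eta2GU_\tau\cdot U_\tau+E(U_x)\cdot U_\tau ,
\end{equation}
where $E=\frac12\alpha_0J^T\vt$. The linearization of $\cN$ at $U$ is therefore
\begin{equation}\label{lin}
\cL W=\p_\tau(\eta GW_\tau+BW_x)+\p_x(B^TW_\tau+CW_x),
\end{equation}
with $B=L_{U_\tau U_x}$ and $C=L_{U_xU_x}$. Comparison with \eqref{wave} shows that
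\begin{equation}\label{BC}
B+B^T=(\sigma+2\eta\beta)G,\qquad C=\beta(\sigma+\eta\beta)G .
\end{equation}
Also $|B_\tau|\lesssim|U_{\tau x}|+\eta$ when $\p U$, $\p^2U$ and $1/\rho$ are bounded.

The Galilean change $U(\tau,x)\mapsto U(\tau,x+c\tau)$ preserves the equation and replaces $\beta$ by $\beta-c$. In the estimates we use it to make $\beta\le-1$. For small $\eta$, both $B+B^T$ and $-C$ are then positive definite.

\subsection{Local solutions}

We call $\bar U=\nabla\bar\Phi$ a \emph{reference state} on $[0,T]$ if $\bar\Phi$ is as above, $\inf\bar\rho>0$, all derivatives of $\p\bar U$ are bounded on each side, and
\[
\cN(\bar U)\equiv R,\qquad R\in C^\infty([0,T];H^\infty(\Sigma^\pm)).
\]
We look for $U=\bar U+W$ with
\begin{equation}\label{ivp}
\cN(U)\equiv0,\qquad W(\tau)\in\cG,\qquad W(0)=W_\tau(0)=0 .
\end{equation}
Choose the frame so that $\bar\beta\le-2$. Fix $c_1>0$ so small that $|\p W|\le 2c_1$ implies $\beta\le-1$, $\rho\ge\frac12\inf\bar\rho$ and $|Y_x-\bar Y_x|\le\frac12$. We take $\eta$ so small that $\sigma+2\eta\beta$ is then bounded below by a positive constant.

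\begin{lemma}\label{lem:local}
Problem \eqref{ivp} has a unique local solution, and $W$ is smooth in $\tau$ with values in $H^\infty(\Sigma^\pm)$. It can be continued in $[0,T]$ as long as $|\p W|\le c_1$ and $\p^2W$ stays bounded.
\end{lemma}

\begin{proof}
Here $\eta$ is fixed. The equation has the form $G\Box W=F+(q_x,-q_b)$. The coefficients and $F$ are smooth functions of $(\tau,x,b,\p W)$, and $F=-R$ when $\p W=0$.

With the coefficients and $F$ given, the linear problem is solved by mollification in $x$. Indeed mollification preserves $\cG$, and $G$ is coercive on $\cG$. Apply $\p_x^j$, $j\le n$, and test with $\p_x^jW_\tau\in\cG$. Since $G$ and $-C$ are positive definite, Moser's inequality on each line $b=\text{const}$ gives the usual energy estimate for $\|\p W\|_{H^n_xL^2_b}$. Its constant depends only on the sup norms of the coefficients, their tangential derivatives, and $\p^2W$. Testing with $x$-derivatives of $W_{\tau\tau}$ bounds $\p^2W$, and hence $\nabla q$, in $H^{n-1}_xL^2_b$.

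To recover sup norms we use
\begin{equation}\label{gain}
\p_bW_2=\p_xW_1,\qquad \p_bq_x=-\p_x(G\Box W-F)_2 .
\end{equation}
These bound $\p^2W_2$ and $q_x$ in $L^\infty_bH^{n-2}_x$. For each $b$, the first component of the system is now a scalar wave equation for $W_1$ with a controlled source. It bounds $\p W_1$ in $L^\infty_bH^{n-2}_x$ and $\p^2W_1$ in $L^\infty_bH^{n-3}_x$.

For $n\ge6$ these norms control all the sup norms used. The Picard iterates are thus bounded for a short time, and they contract in the $L^2$ energy norm. The energy estimate is linear in the highest norm. This gives the continuation criterion and a lifespan independent of $n$. The equation then gives all time derivatives.

Finally, by \eqref{gain}, on each side $W_2$ and $q_x$ have one more $b$-derivative than $W_1$. Difference quotients in $b$ of the scalar wave equation give this derivative for $W_1$ too. Induction yields smoothness in $b$.
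\end{proof}

\section{Uniform estimates}\label{sec:est}

Let $Q_j$ be the part of the space-time domain where $j\le x\le j+1$, and set
\[
\|g\|_{\cK}^2=\sum_{j\in\mathbb Z}\sup_{Q_j}|g|^2 .
\]
Fix $T>0$. We consider a family of reference states depending on parameters $0<\eta\le\ell^2$, with $\alpha_0$, $1/\alpha_0$ and $\alpha_0'$ uniformly bounded. We assume the following for all multi-indices $\nu$ and all $n$, with constants independent of $\eta$ and $\ell$.
\begin{enumerate}
\item[(A1)] $\bar\rho\gtrsim1$, $|\bar Y_x|\le\frac12$, $|\p^\nu\p\bar U|\lesssim1$, and $\|\p^\nu\p\bar U_x\|_\cK\lesssim1$.
\item[(A2)] $|\p_b\p^\nu\p\bar U|+\|\p_b\bar\sigma\|_\cK\lesssim\ell^{-1}$. At $\tau=0$, $\curl\bar\vv$ is supported in $|x|\lesssim\eta^{-1}$.
\item[(A3)] $|\p^\nu R|\lesssim\ell^{3/4}\langle x\rangle^{-2}$. At $\tau=0$, $|\p^\nu R|+|\p_b\p^\nu R|\lesssim\eta^n\langle x\rangle^{-2}$.
\end{enumerate}

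\begin{proposition}\label{prop:stab}
If $\ell$ is small enough, the solution of \eqref{ivp} exists on $[0,T]$, and $|W|+|\p W|\lesssim\ell^{1/6}$.
\end{proposition}

The hypotheses are preserved by the Galilean change, which we make once and for all. Throughout the proof,
\[
k=12,\qquad \delta=\ell^{3/4}.
\]

\subsection{Preparation of the data}

Let $W^{(j)}=\p_\tau^jW(0)$, so $W^{(0)}=W^{(1)}=0$. Call a function \emph{negligible} if it and its $b$-derivative are $O(\eta^n)$ in $L^\infty_bH^n_x$ for every $n$. We claim that each $W^{(j)}$ is negligible.

Differentiating the equation at $\tau=0$ gives $\eta GW^{(j+2)}=F_j+(q_x,-q_b)$ for some $q$. Here $F_j$ is negligible, by (A1)--(A3) and induction. Testing with $x$-derivatives of $W^{(j+2)}\in\cG$ shows that $W^{(j+2)}$ and $\nabla q$ are $O(\eta^n)$ in $H^n_xL^2_b$. As in \eqref{gain}, $W_2^{(j+2)}$ and $q_x$ gain one $b$-derivative, and the first component of the equation gives the same for $W^{(j+2)}_1$. Two rounds of this argument prove the claim. They cost only powers of $\eta^{-1}$ and $\ell^{-1}$.

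We add to $\bar U$ the Taylor polynomial of $W$ at $\tau=0$ of degree $k+2$. This preserves the initial data and the bounds in (A1) and (A2), up to a negligible error. It replaces $R$ by $R+R'$, with $\|\p^\nu R'\|_{L^2}\lesssim\eta$. The new $W$ vanishes to order $k+2$ at $\tau=0$, and we extend it by zero to $\tau<0$.

We now assume that on some interval $[0,\tau_1]$
\begin{equation}\label{boot}
\sum_{|\nu|\le6}\big(\sup|\p^\nu\p W|+\|\p^\nu W_x\|_\cK\big)\le c_1 .
\end{equation}
We shall improve $c_1$ to $O(\ell^{1/6})$, uniformly in $\tau_1\le T$. By Lemma~\ref{lem:local} and continuity, this proves the proposition.

\subsection{Tangential estimates}

Let $\gamma\ge1$. Denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the scalar product and norm of $L^2([0,\tau_1]\times\Sigma,\,e^{-2\gamma\tau}d\tau\,dx\,db)$. Put $\|g\|_*=\sup_j\|1_{Q_j}g\|$. Then
\[
\|cg\|\le\|c\|_\cK\|g\|_* .
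\]
If $g$ vanishes at $\tau=0$, then
\begin{equation}\label{gam}
\|g\|\le\gamma^{-1}\|g_\tau\|,\qquad \|g\|_*\le\gamma^{-1}\|g_\tau\|_* .
\end{equation}
Define
\begin{gather*}
N_i=\|\p_\tau^i\p_x^{k+1-i}W\|\quad(0\le i\le k),\qquad N_{k+1}=\eta\|\p_\tau^{k+1}W\|,\\
M=\eta^{1/2}\|\p_\tau^kW\|,\qquad \Lambda=\|\p_\tau^kW\|_* ,
\end{gather*}
and let $\cY$ be the sum of all these quantities. Pure time derivatives are treated separately because they describe the fast waves, which spread over a distance $1/\eta$.

\begin{lemma}\label{lem:tan}
For a sufficiently large fixed $\gamma$ and small $\eta$, we have $\cY\lesssim\delta$.
\end{lemma}

\begin{proof}
The implicit constants are independent of $\gamma$ until the last line.

\smallskip
{\bf Step 1.} The commuted equation.

For $Z=\p_\tau^i\p_x^j$ with $k-1\le i+j\le k$, write $Z(\cN(U)-\cN(\bar U))=\cL ZW+F_Z$. Then
\begin{equation}\label{comm}
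\cL ZW\equiv-F_Z-Z(R+R').
\end{equation}
Expand $F_Z$ by the Leibniz rule, and in each product single out the highest derivative of $W$. This writes $F_Z$ as a sum of terms $c\,\p^\nu W$ with $1\le|\nu|\le i+j+1$. At most $13$ derivatives fall on the factors $\p U$. The remaining derivatives of $W$ are therefore among those in \eqref{boot}, and $c$ is bounded.

The part of $\cN$ without a factor $\eta$ is $\sigma G(U_{\tau x}+\beta U_{xx})$. In it, $U_\tau$ appears without an $x$-derivative only through $\beta$, which multiplies $U_{xx}$. Hence every term is of one of three kinds:
\begin{enumerate}
\item[(a)] $\p^\nu$ contains $\p_x$;
\item[(b)] $\p^\nu=\p_\tau^n$ with $n\le i+1$, and $\|c\|_\cK\lesssim1$;
\item[(c)] $|c|\lesssim\eta$.
\end{enumerate}
If $j=0$, then $n\le i$ in (b), because the term with $n=i+1$ belongs to $\cL ZW$. With \eqref{gam} we obtain
\begin{equation}\label{FZ}
\|F_Z\|\lesssim\cY\quad\text{if }i+j=k,\qquad \|F_Z\|\lesssim\gamma^{-1}\cY\quad\text{if }Z=\p_\tau^{k-1}.
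\end{equation}

Put $X=ZW$ and $V=X_\tau$. Let $m(x)\ge0$ be bounded and nonincreasing, with $m'$ bounded. Multiply \eqref{lin} by $mV$ and integrate by parts. The two terms containing $BV_x\cdot V$ cancel. The energy at $\tau_1$ is nonnegative, so \eqref{BC} gives
\begin{equation}\label{energy}
\begin{aligned}
&c\gamma\big(\eta\|\sqrt mV\|^2+\|\sqrt mX_x\|^2\big)+\big\langle|m'|(\tfrac\sigma2+\eta\beta)GV,V\big\rangle-\langle\cL X,mV\rangle\\
&\qquad\lesssim\eta\|V\|^2+\|X_x\|^2+\|X_x\|\,\big\|(|U_{\tau x}|+\eta+|m'|)V\big\| .
\end{aligned}
\end{equation}

\smallskip
{\bf Step 2.} The highest derivatives.

Take $m=1$. Since $V\in\cG$, the pressure drops out of \eqref{comm}. For $Z=\p_\tau^i\p_x^{k-i}$ with $i\le k-1$ we have $\|X_x\|=N_i$ and $\|V\|=N_{i+1}$. For $Z=\p_\tau^k$ we multiply \eqref{energy} by $\eta$ and use $\eta\|V\|=N_{k+1}$. By \eqref{FZ},
\begin{equation}\label{top}
\gamma\Big(\sum_{i\le k-1}N_i^2+N_{k+1}^2\Big)\lesssim\cY(\cY+\delta).
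\end{equation}

In the rest of the proof $Z=\p_\tau^{k-1}$. Thus $V=\p_\tau^kW$ and $\|X_x\|\le\gamma^{-1}\cY$. We have
\[
\cL X=G\Box X+O(|X_x|)+O\big((|U_{xx}|+\eta)|V|\big).
\]
Test \eqref{comm} with $V_x\in\cG$. The coefficient $(\sigma+2\eta\beta)G$ of $V_x$ in $G\Box X$ is positive definite, so
\begin{equation}\label{ell}
N_k\lesssim N_{k+1}+N_{k-1}+\Lambda+\gamma^{-1}\cY+\delta .
\end{equation}

\smallskip
{\bf Step 3.} The fast waves.

The divergence form \eqref{var} gives $F_Z=\p_xF_1+F_2+F_3$, as follows.
\begin{itemize}
\item $F_1$ comes from $L_{U_x}$. It is a sum of terms of kinds (a)--(c) with $|\nu|\le k-1$, so $\|F_1\|\lesssim\gamma^{-1}\cY$.
\item $F_2$ comes from $\p_\tau E(U_x)$. It is a sum of terms $c\,\p_\tau^iW_x$ with $i\le k-1$ and $\|c\|_\cK\lesssim1$.
\item $F_3$ comes from $\eta\p_\tau(GU_\tau)$. Its terms have $|c|\lesssim\eta$ and $|\nu|\le k$, so $\|F_3\|\lesssim\eta^{1/2}\cY$.
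\end{itemize}
Suppose $\|m'\|_\cK\lesssim1$. We integrate by parts in the term with $F_1$, and use $\|V_x\|=N_k$ and $\|V\|=\eta^{-1/2}M$. The spatial decay in (A3) bounds the term with $R$ by $\delta\Lambda$. This gives
\begin{equation}\label{source}
|\langle F_Z+Z(R+R'),mV\rangle|\lesssim\cY(\gamma^{-1}\cY+M+\delta).
\end{equation}
The right side of \eqref{energy} obeys the same bound. Taking $m=1$, we get
\begin{equation}\label{M}
\gamma M^2\lesssim\cY(\cY+\delta).
\end{equation}

Next take $m=1-\tanh\theta(x-j)$, with $j\in\mathbb Z$ and a small constant $\theta>0$. Then $|m''|\le2\theta|m'|$. Write $V=\nabla\psi$ with $\psi=0$ at $b=\pm1$, and test \eqref{comm} with
\[
\nabla(m\psi)=mV+(0,m'\psi)\in\cG .
\]
Put $g=JV$. Linearizing \eqref{second} gives
\[
(\cL X)_2=\alpha_0\p_xg_2+O(|X_x|+|X_{xx}|)+\eta\,O(|V|+|V_x|+|V_\tau|).
\]
We integrate $\alpha_0m'\psi\,\p_xg_2$ by parts and add it to the second term of \eqref{energy}. Since $\sigma G=\alpha_0J^TJ$ and $\psi_x=V_2=g_2-Y_xg_1$, the sum is the integral of
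\[
\alpha_0|m'|\Big(\big(\tfrac12+O(\eta)\big)|g|^2+g_2^2-Y_xg_1g_2\Big)-\alpha_0m''\psi g_2 .
\]
The quadratic form is positive definite, because $|Y_x|\le1$. By Poincar\'e's inequality in $b$, $\psi$ is controlled by $V_1$. The last term is therefore absorbed if $\theta$ is small, and the integral is at least $c\|1_{Q_j}V\|^2$.

The other terms containing $m'\psi$ are bounded by a constant times
\[
\Lambda\big(N_{k+1}+N_{k-1}+(\gamma^{-1}+\eta)\cY+\delta\big).
\]
We use \eqref{source} and take the supremum over $j$:
\begin{equation}\label{Lam}
\Lambda^2\lesssim\Lambda(N_{k+1}+N_{k-1})+\cY\big((\gamma^{-1}+\eta)\cY+M+\delta\big).
\end{equation}

Insert \eqref{top} and \eqref{M} into \eqref{Lam}, and then use \eqref{ell}. The result is
\[
\cY\lesssim(\gamma^{-1/4}+\eta^{1/2})\cY+\gamma^{1/4}\delta .
\]
Fixing $\gamma$ large proves the lemma.
\end{proof}

\subsection{The vorticity and the normal derivative}

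\begin{lemma}\label{lem:normal}
Under \eqref{boot}, $\sup|\p_bW_\tau|+\|\p_bW_x\|_\cK\lesssim\ell^{-1}$.
\end{lemma}

\begin{proof}
Let $\omega=\curl\vz$, $\omega'=\curl\vv$ and $\mathfrak g=|U_{xx}|+|U_{\tau x}|$. Then $\|\mathfrak g\|_\cK\lesssim1$. Taking the curl of \eqref{els} gives
\[
D_s\omega=-D_f\omega'=\mathcal Q,\qquad \mathcal Q=\rho^{-1}\big((\sigma\vt)_x\cdot\vv_b-(\sigma\vt)_b\cdot\vv_x\big).
\]
A divergence-free field $g$ satisfies
\[
\curl g=\p_xg_2-\rho^{-1}\vt\cdot g_b,\qquad \p_bg_2-Y_x\p_bg_1=-\rho\,\p_xg_1 .
\]
Therefore
\begin{equation}\label{gb}
g_b=-\rho(\curl g)\vt/|\vt|^2+O(|g_x|).
\end{equation}
We apply this to $\vv$ and to $\sigma\vt$, whose curl is $\omega-\eta\omega'$. With $H=\sigma|\vt|$ we find
\[
-\mathcal Q=\omega'\sigma\p_x\log H+O\big(\mathfrak g(|\omega|+\eta|\omega'|+\mathfrak g)\big).
\]
Since $\sigma\p_x=D_f-\eta D_s$, it follows that
\begin{equation}\label{vort}
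|D_f(\omega'/H)|\lesssim\eta|\omega'|+\mathfrak g(|\omega|+\mathfrak g),\qquad |D_s\omega|\lesssim\mathfrak g(|\omega'|+|\omega|+\mathfrak g).
\end{equation}

By (A1) and (A2), at $\tau=0$ we have $\sup|\omega'|+\|\omega\|_\cK\lesssim\ell^{-1}$. Let $o(\tau)=\|\omega\|_\cK$ and $o'(\tau)=\sup|\omega'|$, both taken over the time interval $[0,\tau]$. The integral curves of $D_s$ move a bounded distance. Along those of $D_f$, $x$ increases at a rate comparable to $1$ and $\tau$ at the rate $\eta$. Integrating \eqref{vort}, and using the Cauchy--Schwarz inequality over the cells for the second bound, gives
\[
o(\tau)\lesssim\ell^{-1}+\int_0^\tau(o+o'),\qquad o'(\tau)\lesssim\ell^{-1}+\int_0^\tau o'+o(\tau).
\]
By Gronwall's inequality, $o+o'\lesssim\ell^{-1}$.

Each integral curve of $D_f$ meets $O(1/\eta)$ cells. By the first inequality in \eqref{vort}, the sequence $\sup_{Q_j}|\omega'|$ is bounded by a sum of two sequences. The first is $O(\ell^{-1})$ and is supported in $|j|\lesssim1/\eta$. The second is the convolution of a summable sequence, of sum $O(\ell^{-1})$, with the indicator of an interval of length $O(1/\eta)$. Hence $\|\omega'\|_\cK\lesssim\eta^{-1/2}\ell^{-1}$.

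Now \eqref{gb} gives $\sup|\vv_b|+\|\sigma_b\|_\cK\lesssim\ell^{-1}$. The lemma follows from (A2), \eqref{boot}, and the identities
\[
U_\tau=J^{-1}\vv,\qquad \p_xW_1=\alpha_0(\sigma^{-1}-\bar\sigma^{-1}),\qquad \p_b\p_xW_2=\p_x^2W_1 .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:stab}}

Let $g$ be defined on $[-1,\tau_1]\times[j,j+1]$ times one side of $b=0$. Suppose that $\|g\|_{H^{11}_{\tau,x}L^2_b}\le\delta_j$ and $|g_b|\le A_j$. Then
\begin{equation}\label{interp}
|\p^\nu g|\lesssim\delta_j+\delta_j^{2/3}A_j^{1/3}\qquad(|\nu|\le6).
\end{equation}
To see this, extend $g$ in $(\tau,x)$ by an operator bounded on $H^{11}$ and on $L^\infty$, and decompose it dyadically in these two variables. At each fixed $(\tau,x)$, the piece of frequency $\lambda$ has $L^2_b$ norm $O(\lambda^{-10}\delta_j)$ and $b$-derivative $O(A_j)$. Its supremum is thus $O(\lambda^{-10}\delta_j+\lambda^{-20/3}\delta_j^{2/3}A_j^{1/3})$. As $6<20/3$, we can sum the pieces after differentiating.

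For $g=W_\tau$, Lemmas~\ref{lem:tan} and \ref{lem:normal} give $\delta_j\lesssim\delta$ and $A_j\lesssim\ell^{-1}$. For $g=W_x$ they give the same bounds for the square sums over $j$. By \eqref{interp} and H\"older's inequality, the left side of \eqref{boot} is
\[
O(\delta^{2/3}\ell^{-1/3})=O(\ell^{1/6}).
\]
This closes the bootstrap. The bound for $W$ follows by integration in time.\qed

\section{A solitary wave}

Let $\alpha^\pm>0$ be constants, let $\mu>0$ be small, and set
\begin{equation}\label{varpi}
\varpi(b)=\begin{cases}2+\mu^2,&b>0,\\-(1-b)^2,&b<0,\end{cases}\qquad \kappa=\frac{\varpi}{\alpha^\pm},\qquad \alpha_0=\alpha^\pm-\eta\kappa .
\end{equation}
We look for a steady flow of the form
\begin{equation}\label{steady}
\Phi=xb-\tau\int_0^b\kappa+\int_{-\infty}^x\zeta(x',b)\,dx',\qquad \zeta(x,\pm1)=0 .
\end{equation}
Then $\vv=\kappa\vt/\rho$ and $\sigma+\eta\beta=\alpha^\pm/\rho$, so $\cN(U)=\varpi J^T\p_x(\vt/\rho)$. Hence $\cN(U)=(q_x,-q_b)$ provided that
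\begin{equation}\label{sol}
q=\frac\varpi2\Big(1-\frac{1+\zeta_x^2}{(1+\zeta_b)^2}\Big),\qquad q_b+\varpi\,\p_x\Big(\frac{\zeta_x}{1+\zeta_b}\Big)=0\quad\text{in }\mathcal D'(\Sigma).
\end{equation}
This problem does not involve $\eta$ or $\alpha^\pm$.

\begin{proposition}\label{prop:sol}
For small $\mu$, problem \eqref{sol} has a continuous solution $\zeta$, smooth on each side, with
\[
|\p_x^i\p_b^j\zeta|\le C_{ij}\,\mu^2e^{-\mu|x|/2}.
\]
The interface pressure $q_0(x)=q(x,0)$ is not constant.
\end{proposition}

\begin{proof}
Problem \eqref{sol} reads $\dv(\varpi\nabla\zeta)=\dv(\varpi\,\mathsf N(\nabla\zeta))$. Here $\mathsf N$ is analytic near $0$, and
\[
\mathsf N(g)=\big(\tfrac32g_1^2+\tfrac12g_2^2,\ g_1g_2\big)+O(|g|^3).
\]

We first solve $\dv(\varpi\nabla\zeta)=\dv(\varpi F)$ by the Fourier transform in $x$, for $|\operatorname{Im}\xi|\le\mu/2$. The solution of the homogeneous equation on each side which equals $1$ at $b=0$ and vanishes at $b=\pm1$ is
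\[
e_\xi(b)=\frac{\sinh\xi(1-b)}{\sinh\xi}\quad(b>0),\qquad e_\xi(b)=\frac{\sinh\xi(1+b)}{(1-b)\sinh\xi}\quad(b<0).
\]
Write $\hat\zeta=\hat\zeta(\xi,0)e_\xi+\zeta^0$. Then $\zeta^0$ solves a Dirichlet problem on each side. Up to constants and the factors $(1-b)^{-1}$, its Green function is that of $\p_b^2-\xi^2$. Hence $\|(\p_b\zeta^0,\xi\zeta^0)\|_{L^\infty_b}\lesssim\|\hat F\|_{L^\infty_b}$ uniformly in $\xi$. Testing with $e_\xi$ gives
\[
d(\xi)\hat\zeta(\xi,0)=\int\varpi(\hat F_1e_\xi'-i\xi\hat F_2e_\xi)\,db,\qquad d(\xi)=(1+\mu^2)\xi\coth\xi-1 .
\]
The integral is $O(\|\hat F\|_{L^\infty_b})$, and $|d(\xi)|\gtrsim\mu^2+|\xi|^2/\langle\xi\rangle$.

Put $X=\mu x$, $\xi=\mu\theta$ and $g=\mu^{-2}\nabla\zeta$. The problem becomes
\begin{equation}\label{fix}
g=\mathsf M_\mu\big(\mu^{-4}\mathsf N(\mu^2g)\big),
\end{equation}
where $\mathsf M_\mu(\theta)$ is $\mu^2$ times the map $\hat F\mapsto\widehat{\nabla\zeta}$. Its norm on $L^\infty_b$ is $O(\mu^2+\langle\theta\rangle^{-2})$. For $\mu=0$ we have $\varpi e_0'=-2$ on both sides. Hence $\mathsf M_\mu$ converges, uniformly for $|\operatorname{Im}\theta|\le\frac12$, to
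\[
\mathsf M_0(\theta)F=-\frac{2}{1+\theta^2/3}\,(e_0',0)\int F_1\,db .
\]

We work with real fields $g(X,b)$, continuous in $b$ on each closed side, with $g_1$ even and $g_2$ odd in $X$. The norm is
\[
\sum_{s\in\{0,\pm1/2\}}\int_\R e^{|\theta|/2}\|\hat g(\theta+is)\|_{L^\infty_b}\,d\theta .
\]
This is an algebra norm. So the right side of \eqref{fix} converges in $C^1$ on bounded sets as $\mu\to0$.

With $c_0=\int(e_0')^2db$, the limit equation is
\[
g=(e_0',0)S(X),\qquad S-\tfrac13S''=-3c_0S^2 .
\]
It has the solution $S=-(2c_0)^{-1}\sech^2(\sqrt3X/2)$, which lies in our space. The linearized operator is the identity minus
\[
\tilde g\mapsto-6(e_0',0)\big(1-\tfrac13\p_X^2\big)^{-1}\Big(S\int e_0'\tilde g_1\,db\Big).
\]
This map is compact by the Kolmogorov--Riesz criterion in $\theta$. An element of the kernel corresponds to an even decaying solution of $\tilde S-\frac13\tilde S''=-6c_0S\tilde S$. All decaying solutions are multiples of the odd function $S'$, so the kernel is trivial. The implicit function theorem now solves \eqref{fix} for small $\mu$.

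Our norm gives the stated bounds for all $x$-derivatives of $\nabla\zeta$. By \eqref{sol}, $\zeta_b$ is a smooth function of $(q/\varpi,\zeta_x)$ and $q_b$ is an $x$-derivative. The bounds for higher $b$-derivatives follow by induction. Finally $q_0=-2\mu^2S(\mu x)+o(\mu^2)$ uniformly in $x$, so $q_0$ is not constant.
\end{proof}

\section{Construction of the approximate solution}

In this section $\mu$ is fixed. Let $\kappa^+$ be the constant value of $\kappa$ for $b>0$, and let $\kappa^-=\int_{-1}^0\kappa\,db$. We choose $\alpha^\pm$ and the unit vector $\ve$ so that
\begin{equation}\label{match}
\alpha^\pm-\eta\kappa^\pm=2\bar\vh^\pm\cdot\ve,\qquad \vd\cdot\ve=\eta(\kappa^+-\kappa^-).
\end{equation}
By Lemma~\ref{lem:dir} and the implicit function theorem, this is possible for small $\eta$, with $\ve=\ve_0+O(\eta)$ and $\alpha^\pm=2\bar\vh^\pm\cdot\ve_0+O(\eta)$. In a suitable frame moving along $\ve$, the planar components of the given sheet are then
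\begin{equation}\label{back}
\vz^\pm=(\alpha^\pm,0),\qquad \vv^\pm=(\kappa^\pm,0).
\end{equation}

\subsection{One field line in a steady pressure}

Put $\alpha_*=2\bar\vh^+\cdot\ve_0$, $Y_0=\zeta(\cdot,0)$ and $\vt_0=(1,Y_0')$. For a field line lying on the curve $y=Y_0(x)$, the equation $\cN_1=q_0'$ with $\eta=0$ reads
\begin{equation}\label{string}
\frac{\alpha_*}{a_x}\,\vt_0\cdot\p_x\Big(\frac{a_\tau}{a_x}\vt_0\Big)=q_0'(x).
\end{equation}
The solitary wave provides the solution
\[
a^0=x-\frac{2+\mu^2}{\alpha_*}\,\tau+\int_{-\infty}^x\zeta_b(x',0+)\,dx' .
\]

\begin{lemma}\label{lem:string}
Let $0<r<\frac12$. There exist $T>1$, $x_*\in\R$ and a smooth function $A(\tau,x)$, supported in $1\le\tau\le T+1$, such that $a^*=a^0+A$ has the following properties.
\begin{enumerate}
\item[1.] All derivatives of $A$ are bounded, all derivatives of $A_x$ decay faster than any power of $|x|$, and $\inf a^*_x>0$.
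\item[2.] $a^*$ solves \eqref{string} for $\tau\le T'$, for some $T'>T$.
\item[3.] $|\vt_0|/a^*_x=r$ at $(T,x_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be arclength on the curve. Regard $q_0$ as a function $\tilde q(s)$, and $s$ as a function of $(\tau,a)$. Then $s_a=|\vt_0|/a_x$ and $s_\tau=-|\vt_0|a_\tau/a_x$, and \eqref{string} becomes
\[
\alpha_*s_{\tau a}=-\tilde q'(s).
\]
Let $s^0(\tau,a)$ correspond to $a^0$. Since $\tilde q$ decays and is not constant, there is $s_1$ with $\tilde q'(s_1)>0$. Choose a smooth function $\Gamma(\tau)$ equal to $s^0(\tau,0)$ for $\tau\le1$ and to $s_1$ for $\tau\ge2$. We solve for $P=s_a$ the equation
\[
\alpha_*P_\tau=-\tilde q'\Big(\Gamma(\tau)+\int_0^aP\,da'\Big),\qquad P(0)=s^0_a(0).
\]
As $\tilde q$ and its derivatives decay exponentially, this is an ODE with a locally Lipschitz right side on the set where $\sup\langle a\rangle^2|P-1|<\infty$ and $\inf P>0$. By uniqueness, $s=s^0$ for $\tau\le1$.

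While $\inf P\ge r/2$, we have $|P_\tau|\le C$ and $|s-\Gamma(\tau)|\ge r|a|/2$. So the solution continues, and $P-1$ decays exponentially together with all its derivatives, as one sees by differentiating the equation.

For $\tau\ge2$ we have $P_\tau(\tau,0)=-\tilde q'(s_1)/\alpha_*$, a negative constant. For $\tau\le1$, $P$ is close to $1$. There is thus a first time $T>1$ at which $\min P=r$, and the solution exists slightly beyond $T$. Invert $s(\tau,\cdot)$ to obtain $a$, and multiply $a-a^0$ by a cutoff in $\tau$ which equals $1$ for $\tau\le T'$, with $T'$ slightly larger than $T$. The cutoff preserves the positivity of $a_x$, by convexity.
\end{proof}

\subsection{The approximate solution}

We let the field line with label $b>0$ follow the motion of Lemma~\ref{lem:string} with a delay $b/\ell$. We also attach the incoming and outgoing Alfv\'en waves, and return to \eqref{back} at distance $O(1/\eta)$.

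Fix smooth functions as follows.
\begin{itemize}
\item $\chi$ is compactly supported and equals $1$ on $[-1,1]$.
\item $\chi_1=1$ on $(-\infty,T+1]$, and $\chi_1=0$ on $[T+2,\infty)$.
\item $\vartheta=0$ near $0$, and $\vartheta(1)=1$.
\item $\Xi=0$ on $[-R_0,R_0]$ and $\Xi'=1$ outside $[-R_0-1,R_0+1]$, where $R_0$ is fixed with $R_0\ge\alpha^-T+1$.
\end{itemize}
With $\tau'=\tau-\eta x/\alpha^+$, put
\[
\mathsf A(\tau,x,y')=\chi_1(\tau')A(\tau'-y',x),\qquad K(b)=\int_0^b\frac{\kappa^--\kappa}{\alpha^--\eta\kappa^-}\,db' .
\]
Then $\mathsf A=0$ for $y'\ge T+2$, and $K(0)=K(-1)=0$. Define $\bar U=\nabla\bar\Phi$ by
\begin{equation}\label{app}
\bar\Phi=xb-\tau\int_0^b\kappa+\int_{-\infty}^x\chi(\eta x')\zeta(x',b)\,dx'+\varphi,
\end{equation}
where
\[
\varphi=\begin{cases}\displaystyle\ell\int_0^{b/\ell}\mathsf A\,dy'-\ell\,\vartheta(b)\int_0^\infty\mathsf A\,dy',&b>0,\\[8pt] \Xi(\eta x-\alpha^-\tau)K(b),&b<0.\end{cases}
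\]
The function $\varphi$ vanishes at $b=0$ and at $b=\pm1$.

\begin{proposition}\label{prop:app}
For $\eta\le\ell^2$ and small $\ell$, $\bar U$ is a reference state on $[0,T]$ satisfying (A1)--(A3). Its fields equal \eqref{back} for $|x|\ge C/\eta$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Size of $\bar U$.

For $|x|\ge C/\eta$ we have $\chi(\eta x)=0$, $\mathsf A=0$ and $\Xi'=1$. On the upper side, $\bar\rho=1$ and $\bar\beta=\kappa^+$ there. On the lower side,
\[
\bar\rho=1+\eta K'=\frac{\alpha_0}{\alpha^--\eta\kappa^-},\qquad \bar\beta=\frac{\kappa+\alpha^-K'}{\bar\rho}=\kappa^- .
\]
On both sides $\p\bar Y=0$ there. This gives \eqref{back}.

For $|x|\le C/\eta$, all tangential derivatives of $\bar U_x-(1,0)$ are $O(\langle x\rangle^{-n}+\eta)$ for every $n$, and those of $\bar U_\tau$ are bounded. A $b$-derivative costs at most $\ell^{-1}$, and $\alpha_0'=O(\eta)$. A term $O(\eta)$ on $O(1/\eta)$ cells has $\cK$ norm $O(\eta^{1/2})$.

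In the layer $0<b<(T+2)\ell$, the density $\bar\rho$ is within $O(\ell)$ of a convex combination of $a^*_x$ and $a^0_x$. Elsewhere $\bar\rho=1+O(\mu^2+\ell)$. Also $\bar Y_x=O(\mu^2+\ell)$. This proves (A1) and (A2).

\smallskip
{\bf Step 2.} The far field.

Suppose that on one side a function $\Phi$ satisfies
\begin{equation}\label{pure}
(\eta\p_\tau+\alpha^\pm\p_x)\Phi=\int_0^b\alpha_0 .
\end{equation}
Differentiating in $b$ gives $\sigma+\eta\beta=\alpha^\pm$, so $D_f=\eta\p_\tau+\alpha^\pm\p_x$. This operator annihilates $\p U$, and hence $\cN(U)=0$. These solutions are pure Alfv\'en waves.

In \eqref{app}, replace $A(\cdot,x)$ and the integral of $\chi\zeta$ by their limits as $x\to+\infty$, or as $x\to-\infty$. In both cases the result satisfies \eqref{pure}. On the corresponding half-line, the difference from $\bar\Phi$ decays rapidly. Therefore, uniformly in $\eta$ and $\ell$,
\[
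|\p^\nu\cN(\bar U)|+\ell\,|\p_b\p^\nu\cN(\bar U)|\lesssim\langle x\rangle^{-n}\qquad\text{for all }\nu,n .
\]
Define
\[
\bar q=q_0(x)-\int_0^b\cN_2(\bar U)\,db',\qquad R=(\cN_1(\bar U)-\bar q_x,\ 0).
\]
Then $\cN(\bar U)\equiv R$, and $R$ obeys the same decay bounds. For fixed $\eta$ and $\ell$ its higher $b$-derivatives also decay rapidly, so $\bar U$ is a reference state.

\smallskip
{\bf Step 3.} The near field.

Let $|x|\le\eta^{-1/2}$. Then $\tau'=\tau+O(\ell)$ and the cutoffs are inactive. The error terms below hold with all tangential derivatives.

Outside the layer, $\p\bar U$ is within $O(\ell)$ of its value for the solitary wave. Hence $\cN(\bar U)=(q_x,-q_b)+O(\ell)$, with $q$ as in \eqref{sol}.

Inside the layer, $\p\bar U$ is within $O(\ell)$ of $\p\big(a^*(\tau-b/\ell,x),Y_0(x)\big)$. By \eqref{string},
\[
\cN_1(\bar U)=q_0'+O(\ell)=q_x+O(\ell),\qquad \cN_2(\bar U)=O(1).
\]
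The layer has width $O(\ell)$, so $\bar q=q+O(\ell)$. Thus $\p^\nu R=O(\ell)$ for $|x|\le\eta^{-1/2}$. Together with Step 2, this gives $|\p^\nu R|\lesssim\ell^{3/4}\langle x\rangle^{-2}$ everywhere.

Finally, for $\tau\le\frac12$ and $|x|\le c/\eta$, $\p\bar U$ is exactly that of the solitary wave, so $R=0$. For $|x|\ge c/\eta$, Step 2 gives any power of $\eta$. This completes (A3).
\end{proof}

\section{From the planar solution to the current-vortex sheet}

We now prove Theorem~\ref{main}. We apply Lemma~\ref{lem:dir} and choose the parameters in the order $\varepsilon'$, $r$, $\mu$, $\ell$. Lemma~\ref{lem:string} determines $T$ and $x_*$ from $r$ and $\mu$. We take
\[
\eta=\ell^{2N+4},\qquad T_1=T/\eta .
\]

\smallskip
{\bf Step 1.} The solution.

For small $\ell$, Propositions~\ref{prop:stab} and \ref{prop:app} give a smooth solution $U$ on $0\le\tau\le T$. It has the same initial data as $\bar U$, and
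\begin{equation}\label{close}
|U-\bar U|+|\p U-\p\bar U|\to0\quad\text{uniformly as }\ell\to0 .
\end{equation}
By Lemma~\ref{lem:reform} it defines the planar components of a current-vortex sheet on $0\le t\le T_1$. Since $\bar Y=\chi(\eta x)Y_0$ at $b=0$, we have $|f|+|f_x|\le C\mu^2+o(1)$.

Let $\ve^\perp$ be the horizontal unit vector orthogonal to $\ve$ and close to $\ve_0^\perp$. Fix $\Theta\in C_c^\infty(\R)$ with $\Theta(0)=1$, and put $a_*=a^*(T,x_*)$. We define the transverse components by
\[
w_\perp^\pm=\bar\vw^\pm\cdot\ve^\perp,\qquad z^-_\perp=\bar\vz^-\cdot\ve^\perp,\qquad z_\perp^+=\bar\vz^+\cdot\ve^\perp+\varepsilon'\Theta(a-a_*).
\]
They solve their transport equations, because $D_sa=0$. Returning to the original frame, we obtain a smooth solution of \eqref{mhd}--\eqref{bc}.

\smallskip
{\bf Step 2.} The initial data.

At $\tau=0$, $\mathsf A$ is supported in $x\le-c/\eta$, where $A_x$ is smaller than any power of $\eta$. Consider the differences between the planar components of $\vz$, $\vw=\eta\vv$ and their values \eqref{back}. They are supported in $|x|\le C/\eta$. By \eqref{app}, their derivatives in $(x,b)$ up to order $N$ are bounded by
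\[
C_N\mu^2e^{-\mu|x|/2}+C\eta\ell^{-N-1}.
\]
Here $C_N$ is independent of $\mu$ and $r$, while $C$ may depend on them. The same bound holds for $Y-b$ and its derivatives up to order $N+1$, so the change of variables to $(x,y)$ is uniformly regular. Also $f(0)=\chi(\eta x)Y_0$.

For small $\ell$, the function $\Theta(a-a_*)$ is supported at $\tau=0$ in a bounded region where $a=x+\int_{-\infty}^x\zeta_b$. Its $H^N$ norm is bounded independently of $\mu$ and $a_*$. The initial perturbation is therefore compactly supported in $x$, and its $H^N$ norm is at most
\[
C_N(\varepsilon'+\mu^{3/2})+C\eta^{1/2}\ell^{-N-1}=C_N(\varepsilon'+\mu^{3/2})+C\ell .
\]

\smallskip
{\bf Step 3.} The final state.

Consider the point of the interface with $\tau=T$ and $x=x_*$, and let $\ell\to0$. On both sides, the planar part $\eta\vv$ of $\vw$ tends to zero in the moving frame. On the upper side, \eqref{close} and Lemma~\ref{lem:string} give
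\[
|\sigma\vt|\to\alpha_*r,\qquad a\to a_* .
\]
On the lower side $\sigma\vt=(2\bar\vh^-\cdot\ve_0,0)+O(\mu^2)+o(1)$. The slope of the interface is $O(\mu^2)+o(1)$.

Hence the four Els\"asser fields and the tangent plane at this point are within $C'(r+\mu^2)+o(1)$ of the state in Lemma~\ref{lem:target}, where $C'$ depends only on the planar sheet.

We first choose $\varepsilon'$ with $C_N\varepsilon'\le\varepsilon/3$. Condition \eqref{KH} is open. So we can choose $r$ and $\mu$ such that it holds at this point for all small $\ell$, and such that $C_N\mu^{3/2}\le\varepsilon/3$ and $|f|+|f_x|\le\varepsilon$ for small $\ell$. Finally we take $\ell$ small. At the unstable point
\[
|\vh^+\cdot\ve|\le r\,\bar\vh^+\cdot\ve_0+o(1),\qquad r<\tfrac12,
\]
so the last assertion holds with $c_*=\frac14\bar\vh^+\cdot\ve_0$. This proves Theorem~\ref{main}.\qed

\end{document}
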